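\documentclass{amsart}
\usepackage{amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\First}{\mathsf f}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pref}{pref}

\title{Continuous eigenvalues of $S$-adic subshifts via return times and nested arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symbolic dynamics; $S$-adic shifts; eigenvalues; return words; coboundaries}
\subjclass[2020]{37B10, 37B05}

\begin{document}

\begin{abstract}
Berth\'e, Cecchi Bernales and Espinoza characterized the continuous eigenvalues of the subshift generated by any primitive and recognizable directive sequence, using tower heights corrected by auxiliary real numbers. We give a half-page proof of their theorem. The auxiliary numbers cancel on return words, and the eigenfunction can then be written down on one orbit and extended by continuity. We also give short proofs of their characterizations by series and by letter-coboundaries. The series converge because they are dominated by a telescoping sum of lengths of nested arcs.
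\end{abstract}

\maketitle

\section{Introduction}

The continuous eigenvalues of a minimal system describe the rotations onto which it factors. When the system is built from a hierarchy of towers, one would like to read the eigenvalues from the heights of the towers. For primitive substitutions this was done by Host \cite{Host} with coboundaries, and by Ferenczi, Mauduit and Nogueira \cite{FMN} with return words. Criteria of the same kind are known for properly ordered Bratteli--Vershik systems \cite{BDM,DFM} and for hierarchical tilings \cite{Sol,FS,KS}.

A subshift given by a directive sequence of morphisms comes with towers, but without properness their bases need not shrink to a point. An eigenfunction may then take quite different values on different bases. After the results of \cite{BCY,Mer} for finitely many morphisms, Berth\'e, Cecchi Bernales and Espinoza \cite{BCE} obtained a necessary and sufficient condition valid for all primitive and recognizable directive sequences. It asks for real numbers $\rho_n(a)$, one for each tower, that compensate for these differences. See \cite{AEM} for related work on linear involutions.

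\subsubsection*{Main results}
We give a simpler proof of this characterization, \cite[Theorem 4.1]{BCE}, in its full generality. It is Theorem~\ref{thm:main} below, and its proof in Section~\ref{ss:main} uses only the definitions and standard facts of Section~\ref{sec:prelim}. The return-word criterion \cite[Theorem 4.4]{BCE} is obtained at the same time.

We then prove the five other characterizations in Sections 4 and 5 of \cite{BCE}: the series criterion, the three coboundary criteria and the left-proper case. Some hypotheses are relaxed on the way. Only half of decisiveness is needed, finite alphabet rank replaces boundedness of the alphabets, and positivity is enough in the series criterion with coboundaries. No result of \cite{BCE} is used.

\subsubsection*{Overall strategy}
The hard implication of the main theorem is the construction of an eigenfunction. In \cite{BCE}, the given numbers $\rho_n(a)$ are first replaced by a family that is coherent across levels (Lemmas 2.2, 4.5 and 4.6 there). The associated step functions are shown to be equicontinuous, a limit is extracted by the Arzel\`a--Ascoli theorem, and the eigenvalue equation is checked by cases on addresses.

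All of these steps can be omitted. On a word whose first and last letters agree, the numbers $\rho_n$ cancel. What is left of the hypothesis says that $\alpha t$ is close to an integer whenever $t$ is a return time to an atom of the $n$-th tower partition. Hence $S^ix\mapsto i\alpha$ is uniformly continuous on an orbit, and its extension is the eigenfunction. Extension from a dense orbit is a classical device, used for instance by Solomyak \cite[Section 3]{Sol}. The closest earlier statement known to us is the return-vector criterion of Kellendonk and Sadun \cite[Corollary 8.4]{KS} for tilings. Our observation is that this device gives the whole implication, with no comparison between levels. For the easy implication we follow \cite{BCE}.

For the series criteria, the hard implication is that an eigenvalue makes the series converge. The proofs in \cite{BDM,FS,DFM,BCE} split the series by sign and by residue class of the level, and then build points or supertiles along which the chosen terms add up. We instead enclose the image of each base under an eigenfunction in a shortest arc, and let $\rho_n(a)$ be its midpoint. After rotation these arcs are nested, so each term of the series is at most a difference of arc lengths, and the sum telescopes. We have not found this argument elsewhere. The opposite implication uses the decomposition of return vectors of Frank and Sadun \cite[Section 4]{FS}, which we reprove.

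In finite alphabet rank we follow an idea of Mercat \cite[Section 4]{Mer}: the values of an eigenfunction on the bases accumulate on a finite set. This replaces the estimates along extension graphs and the extraction of a limit coboundary in \cite{BCE}. The use of first letters in the decisive case, and the passage from $\|\cdot\|$ to $|\cdot|$ below the threshold $1/3$, come from \cite{BCE}.

\subsubsection*{Organization}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:cob} introduces coboundaries and decisiveness. The main theorem and its series version are proved in Section~\ref{sec:general}, and the coboundary criteria in Section~\ref{sec:cobcrit}. Section~\ref{sec:example} shows that the series criterion needs positivity.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words, subshifts and eigenvalues}
Alphabets are finite and have at least two letters. For a non-empty word $u=u_0\cdots u_k$ we put
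\[
\First(u)=u_0\qquad\text{and}\qquad u^-=u_0\cdots u_{k-1},
\]
and we call $u$ a \emph{loop} if $u_0=u_k$. The set of prefixes of a word $w$ is $\pref(w)$. The shift on bi-infinite words is $S$.

Let $\T=\R/\Z$, and let $\|t\|$ be the distance from $t$ to $\Z$. Distances and diameters in $\T$ refer to $\|\cdot\|$. A real number and its class in $\T$ are denoted by the same symbol. A real number $\alpha$ is a \emph{(continuous) eigenvalue} of a subshift $X$ if there is a continuous map $g\colon X\to\T$, called an \emph{eigenfunction}, with $g\circ S=g+\alpha$.

\subsection{Directive sequences}
A \emph{directive sequence} $\btau=(\tau_n\colon\cA_{n+1}^*\to\cA_n^*)_{n\ge0}$ consists of non-erasing morphisms such that each letter of $\cA_n$ occurs in some $\tau_n(a)$. We write $\tau_{n,m}=\tau_n\circ\cdots\circ\tau_{m-1}$, with $\tau_{n,n}$ the identity. A morphism is \emph{positive} if the image of each letter contains every letter of the target alphabet. The sequence $\btau$ is
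\begin{itemize}
\item \emph{primitive} if for each $n$ some $\tau_{n,m}$ is positive;
\item \emph{positive} if every $\tau_n$ is positive;
\item \emph{left-proper} if, for each $n$, the letter $\First(\tau_n(a))$ does not depend on $a$;
\item of \emph{finite alphabet rank} if $\liminf_n|\cA_n|<\infty$.
\end{itemize}

Let $\cL_n$ be the set of factors of the words $\tau_{n,m}(a)$ with $m>n$ and $a\in\cA_m$. Note that $\tau_{n,m}(\cL_m)\subseteq\cL_n$. Let $X_n\subseteq\cA_n^\Z$ consist of the points whose factors all lie in $\cL_n$. The subshift \emph{generated} by $\btau$ is $X=X_0$.

All directive sequences below are primitive. We use two standard facts about them; see \cite[Section 5]{BD} and \cite[Section 4]{BSTY}.
\begin{itemize}
\item[(S1)] Each $X_n$ is a non-empty minimal subshift, and its language is $\cL_n$.
\item[(S2)] For $m>n$, one has $X_n=\{S^\ell\tau_{n,m}(y): y\in X_m,\ 0\le\ell<|\tau_{n,m}(y_0)|\}$.
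\end{itemize}

\subsection{Towers and recognizability}
The \emph{height} of $u\in\cA_n^*$ is $h_n(u)=|\tau_{0,n}(u)|$. The least height of a letter of $\cA_n$ tends to infinity: it does not decrease with $n$, and it at least doubles from level $n$ to level $m$ when $\tau_{n,m}$ is positive. The \emph{bases} are the non-empty compact sets
\[
B_n(a)=\{\tau_{0,n}(y): y\in X_n,\ y_0=a\},\qquad a\in\cA_n.
\]
For $y\in X_n$ and $k\ge0$ we have
\begin{equation}\label{eq:walk}
S^{h_n(y_0\cdots y_{k-1})}\tau_{0,n}(y)=\tau_{0,n}(S^ky)\in B_n(y_k).
\end{equation}
Applying this to $y=\tau_{n,m}(z)$, where $z\in X_m$ and $z_0=a$, gives
\begin{equation}\label{eq:nest}
S^{h_n(p)}B_m(a)\subseteq B_n(b)\qquad\text{whenever } b\in\cA_n \text{ and } pb\in\pref(\tau_{n,m}(a)).
\end{equation}

By (S2), the sets $S^\ell B_n(a)$ with $a\in\cA_n$ and $0\le\ell<h_n(a)$ cover $X$. We call them the \emph{$n$-atoms}.

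\begin{definition}
The sequence $\btau$ is \emph{recognizable} if, for every $n$, the $n$-atoms indexed by different pairs $(a,\ell)$ are disjoint.
\end{definition}

\section{Coboundaries and decisiveness}\label{sec:cob}

The material of this section is needed only in Section~\ref{sec:cobcrit}.

\subsection{Letter-coboundaries}
A \emph{return word} to the letter $a$ at level $n$ is a word $w$ such that $wa\in\cL_n$, and $a$ occurs in $wa$ exactly twice, as its first and last letter. A \emph{letter-coboundary} on $X_n$ is a morphism $c\colon\cA_n^*\to(\R,+)$ that vanishes on all such return words. If $u\in\cL_n$ is a loop, then $u^-$ is a product of return words. So a morphism $c$ is a letter-coboundary if and only if
\begin{equation}\label{eq:cob}
c(u^-)=0\qquad\text{for every loop }u\in\cL_n.
\end{equation}

Call a map $\rho\colon\cA_n\to\R$ \emph{admissible} if $\rho(b)=\rho(b')$ whenever $ab,ab'\in\cL_n$ for some letter $a$. In that case the rule $c_\rho(a)=\rho(b)-\rho(a)$, for $ab\in\cL_n$, defines a morphism $c_\rho$. Summing along a word gives
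\begin{equation}\label{eq:crho}
c_\rho(u^-)=\rho(u_k)-\rho(u_0)\qquad\text{for } u=u_0\cdots u_k\in\cL_n,
\end{equation}
so $c_\rho$ is a letter-coboundary. This construction goes back to Host \cite{Host}.

For $u=u_0\cdots u_k\in\cL_{n+1}$, put
\begin{equation}\label{eq:tilde}
\tilde u=\tau_n(u^-)\,\First(\tau_n(u_k)).
\end{equation}
This is a prefix of $\tau_n(u)$, so it lies in $\cL_n$. It begins with $\First(\tau_n(u_0))$, ends with $\First(\tau_n(u_k))$, and satisfies $\tilde u^-=\tau_n(u^-)$. In particular $\tilde u$ is a loop when $u$ is. By \eqref{eq:cob} and induction, if $c$ is a letter-coboundary on $X_n$, then $c\circ\tau_{n,m}$ is one on $X_m$.

\subsection{Decisiveness}
Following \cite{BCE}, a primitive sequence $\btau$ is \emph{decisive} if, for every $n$ and every two-letter word $ab\in\cL_{n+1}$, the first letter of $\tau_n(b)$ is determined by $a$ and the last letter of $\tau_n(a)$ is determined by $b$. We need only the first requirement:
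\begin{itemize}
\item[(D)] for all $n\ge0$ and all two-letter words $ab,ab'\in\cL_{n+1}$, one has $\First(\tau_n(b))=\First(\tau_n(b'))$.
\end{itemize}
Both decisive and left-proper sequences satisfy (D).

\section{General characterization of eigenvalues}\label{sec:general}

\subsection{Statements}
Fix $\alpha\in\R$. For a family $\brho=(\rho_n\colon\cA_n\to\R)_{n\ge0}$ and a non-empty word $u=u_0\cdots u_k$ over $\cA_n$, set
\[
\Delta_n(u)=\|\rho_n(u_0)-\rho_n(u_k)+\alpha h_n(u^-)\|.
\]
Define
\[
\varepsilon_n(\brho)=\sup\{\Delta_n(u): u\in\cL_n\text{ non-empty}\},\qquad
\delta_n=\sup\{\|\alpha h_n(u^-)\|: u\in\cL_n\text{ a loop}\}.
\]

\begin{theorem}[{\cite[Theorems 4.1 and 4.4]{BCE}}]\label{thm:main}
Let $\btau$ be primitive and recognizable. The following are equivalent:
\begin{enumerate}
\item $\alpha$ is an eigenvalue of $X$;
\item $\varepsilon_n(\brho)\to0$ for some family $\brho$;
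\item $\delta_n\to0$.
\end{enumerate}
\end{theorem}

For positive sequences it is enough to test finitely many words at each level, provided that the errors are summable.

\begin{theorem}[{\cite[Theorem 4.2]{BCE}}]\label{thm:series}
Let $\btau$ be positive and recognizable. Then $\alpha$ is an eigenvalue of $X$ if and only if, for some family $\brho$,
\begin{equation}\label{eq:series}
\sum_{n\ge0}\max\{\Delta_n(u): a\in\cA_{n+2},\ u\in\pref(\tau_{n,n+2}(a))\text{ non-empty}\}<\infty.
\end{equation}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:main}

\begin{proof}
$(1)\Rightarrow(2)$. Let $g$ be an eigenfunction, and put
\[
\omega_n=\max_{a\in\cA_n}\diam g(B_n(a)).
\]
Given $\eta>0$, there is $r$ such that $\|g(x)-g(x')\|\le\eta$ whenever $x$ and $x'$ agree on $[-r,r]$. Since $g(x)-g(x')=g(S^rx)-g(S^rx')$, the same bound holds when they agree on $[0,2r]$. The points of $B_n(a)$ agree on $[0,h_n(a))$, so $\omega_n\to0$.

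Choose $\rho_n(a)\in g(B_n(a))$. Given $u=u_0\cdots u_k\in\cL_n$, take $y\in X_n$ with $y_0\cdots y_k=u$, and let $x=\tau_{0,n}(y)$ and $t=h_n(u^-)$. By \eqref{eq:walk}, $x\in B_n(u_0)$ and $S^tx\in B_n(u_k)$. As $g(S^tx)=g(x)+\alpha t$,
\begin{equation}\label{eq:approx}
\Delta_n(u)\le\|\rho_n(u_0)-g(x)\|+\|g(S^tx)-\rho_n(u_k)\|\le2\omega_n.
\end{equation}

$(2)\Rightarrow(3)$. On a loop the two values of $\rho_n$ cancel, so $\delta_n\le\varepsilon_n(\brho)$.

$(3)\Rightarrow(1)$. Fix $x\in X$. We claim that
\begin{equation}\label{eq:return}
\|j\alpha-i\alpha\|\le\delta_n\qquad\text{whenever $S^ix$ and $S^jx$ lie in the same $n$-atom.}
\end{equation}
Say $i\le j$. Write $S^ix=S^\ell\tau_{0,n}(y)$ with $y\in X_n$ and $0\le\ell<h_n(y_0)$. Then write
\[
\ell+j-i=h_n(y_0\cdots y_{k-1})+\ell'\qquad\text{with } k\ge0 \text{ and } 0\le\ell'<h_n(y_k).
\]
By \eqref{eq:walk}, $S^ix\in S^\ell B_n(y_0)$ and $S^jx\in S^{\ell'}B_n(y_k)$. Recognizability gives $y_0=y_k$ and $\ell=\ell'$. So $u=y_0\cdots y_k$ is a loop and $j-i=h_n(u^-)$, which proves \eqref{eq:return}.

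The $n$-atoms are finitely many disjoint compact sets covering $X$, so any two sufficiently close points lie in the same one. Since $\delta_n\to0$, \eqref{eq:return} shows that $g(S^ix)=i\alpha$ is a well-defined and uniformly continuous map from the orbit of $x$ to $\T$. This orbit is dense, so $g$ extends continuously to $X$. The identity $g\circ S=g+\alpha$ holds on the orbit, hence everywhere.
\end{proof}

\subsection{Two lemmas on positive sequences}
Each of the next lemmas gives one implication of Theorem~\ref{thm:series}. We keep the notation $\omega_n$ from the proof above.

\begin{lemma}\label{lem:arcs}
Let $\btau$ be positive and recognizable, and let $g$ be an eigenfunction for $\alpha$. There are $n_0$ and a family $\brho$ such that
\[
\Delta_n(u)\le\omega_n-\omega_{m+1}
\]
for all $m>n\ge n_0$, all $a\in\cA_m$ and all non-empty factors $u$ of $\tau_{n,m}(a)$.
\end{lemma}

\begin{proof}
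A non-empty compact set $K\subseteq\T$ of diameter less than $1/4$ lies in an arc of length less than $1/2$, and such an arc is isometric to a real interval. So $K$ has a convex hull, namely the union of the shortest arcs joining two of its points. It is a closed arc of length $\diam K$. Taking hulls preserves inclusions and commutes with rotations.

Choose $n_0$ with $\omega_n<1/4$ for $n\ge n_0$. For these $n$, let $I_n(a)$ be the hull of $g(B_n(a))$ and let $\rho_n(a)$ be its midpoint. Put $\rho_n=0$ for $n<n_0$. Applying $g$ to \eqref{eq:nest} gives
\begin{equation}\label{eq:arcs}
I_m(a)+\alpha h_n(p)\subseteq I_n(b)\qquad\text{whenever } pb\in\pref(\tau_{n,m}(a)).
\end{equation}
Since $\tau_m$ is positive, \eqref{eq:arcs} at levels $m$ and $m+1$ shows that $I_m(a)$ contains a rotated copy of every $I_{m+1}(a')$. Hence $I_m(a)$ has length at least $\omega_{m+1}$, while $I_n(b)$ has length at most $\omega_n$. The midpoints of two nested intervals are at distance at most half the difference of their lengths. Therefore \eqref{eq:arcs} yields
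\[
\|\rho_m(a)+\alpha h_n(p)-\rho_n(b)\|\le\tfrac12(\omega_n-\omega_{m+1}).
\]
Apply this to the two prefixes of $\tau_{n,m}(a)$ that end at the first and at the last letter of an occurrence of $u$, and subtract.
\end{proof}

For $m>n$, let $\delta_{n,m}$ be the maximum of $\|\alpha h_n(u^-)\|$ over the loops $u$ that are factors of some $\tau_{n,m}(a)$. These numbers do not decrease with $m$, and their supremum is $\delta_n$.

\begin{lemma}[cf.\ {\cite[Section 4]{FS}}]\label{lem:local}
If $\btau$ is positive, then $\delta_n\le2\sum_{j\ge n}\delta_{j,j+2}$ for every $n$.
\end{lemma}

\begin{proof}
It suffices to prove that
\begin{equation}\label{eq:step}
\delta_{n,m}\le2\delta_{n,n+2}+\delta_{n+1,m}\qquad\text{for } m\ge n+3,
\end{equation}
since iterating gives $\delta_{n,m}\le2\sum_{j=n}^{m-2}\delta_{j,j+2}$.

Fix $a\in\cA_m$. For $j\le m$, cut $\tau_{0,m}(a)$ into the words $\tau_{0,j}(b)$, where $b$ runs through the successive letters of $\tau_{j,m}(a)$. Call these pieces \emph{$j$-blocks}, and call $b$ the \emph{type} of the piece. If two $j$-blocks of the same type lie in a common $l$-block and start at positions $s$ and $s'$, then $\|\alpha(s-s')\|\le\delta_{j,l}$. Moreover, $\delta_{n,m}$ is attained by such a pair of $n$-blocks for some $a$.

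Consider then two $n$-blocks of type $b$, starting at $s$ and $s'$. By positivity, we can fix a letter $b'\in\cA_{n+1}$ and a prefix $pb$ of $\tau_n(b')$. Again by positivity, the $(n+2)$-block containing position $s$ contains an $(n+1)$-block of type $b'$, starting at some position $t$. It therefore contains an $n$-block of type $b$ starting at $t+h_n(p)$. Define $t'$ from $s'$ in the same way. Then
\[
\|\alpha(s-t-h_n(p))\|\le\delta_{n,n+2},\qquad
\|\alpha(t-t')\|\le\delta_{n+1,m},\qquad
\|\alpha(t'+h_n(p)-s')\|\le\delta_{n,n+2}.
\]
Adding these inequalities gives \eqref{eq:step}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:series}}

\begin{proof}
Let $\alpha$ be an eigenvalue, and take $\brho$ from Lemma~\ref{lem:arcs}. For $n\ge n_0$, the $n$-th term of \eqref{eq:series} is at most $\omega_n-\omega_{n+3}$. The sum of these bounds telescopes, so the series converges.

Conversely, assume \eqref{eq:series}, and let $u$ be a loop occurring in $\tau_{n,n+2}(a)$. The prefixes $v$ and $v'$ of $\tau_{n,n+2}(a)$ that end at the first and at the last letter of this occurrence begin with the same letter and end with the same letter. Hence $\|\alpha h_n(u^-)\|\le\Delta_n(v)+\Delta_n(v')$, and $\delta_{n,n+2}$ is at most twice the $n$-th term of \eqref{eq:series}. Lemma~\ref{lem:local} gives $\delta_n\to0$, and Theorem~\ref{thm:main} applies.
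\end{proof}

\section{Characterization of eigenvalues by letter-coboundaries}\label{sec:cobcrit}

\subsection{Statements}
Throughout this section $\btau$ is primitive and recognizable, and $\alpha\in\R$. For a morphism $c\colon\cA_n^*\to\R$, put
\[
E_n(c)=\sup\{\|c(v)-\alpha h_n(v)\|: v\in\cL_n\}.
\]

\begin{theorem}[{\cite[Theorem 5.1]{BCE}}]\label{thm:cob}
Assume that $\btau$ satisfies \textup{(D)} or has finite alphabet rank. Then $\alpha$ is an eigenvalue of $X$ if and only if there are letter-coboundaries $c_n$ on $X_n$ with $E_n(c_n)\to0$.
\end{theorem}

In finite alphabet rank one coboundary suffices. Let $\{t\}$ be the representative of $t$ modulo $1$ in $[-1/2,1/2)$. The opposite sign convention is used in \cite{BCE}; the proof below works for either.

\begin{theorem}[{\cite[Theorem 5.2]{BCE}}]\label{thm:rank}
Assume that $\btau$ has finite alphabet rank. The following are equivalent:
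\begin{enumerate}
\item $\alpha$ is an eigenvalue of $X$;
\item for some $n$ and some letter-coboundary $c$ on $X_n$, one has $E_m(c\circ\tau_{n,m})\to0$ as $m\to\infty$;
\item for some $n$ and some letter-coboundary $c$ on $X_n$, the morphism $\gamma\colon\cA_n^*\to\R$ given on letters by $\gamma(a)=\{c(a)-\alpha h_n(a)\}$ satisfies $\sup_{v\in\cL_m}|\gamma(\tau_{n,m}(v))|\to0$ as $m\to\infty$.
\end{enumerate}
\end{theorem}

The next statement is proved in \cite{BCE} for decisive sequences under a strengthened form of positivity, in which each $\tau_n(a)$ contains all two-letter words of $\cL_n$.

\begin{theorem}[{\cite[Theorem 5.3]{BCE}}]\label{thm:cobseries}
Assume that $\btau$ is positive and satisfies \textup{(D)}. Then $\alpha$ is an eigenvalue of $X$ if and only if there are letter-coboundaries $c_n$ on $X_n$ with
\begin{equation}\label{eq:cobseries}
\sum_{n\ge0}\max\{\|c_n(v)-\alpha h_n(v)\|: a\in\cA_{n+2},\ v\in\pref(\tau_{n,n+2}(a))\}<\infty.
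\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.3]{BCE}}]\label{thm:proper}
Assume that $\btau$ is left-proper. Then $\alpha$ is an eigenvalue of $X$ if and only if $E_n(0)\to0$. If $\btau$ is also positive, this is equivalent to \eqref{eq:cobseries} with all $c_n=0$.
\end{theorem}

\subsection{Preparatory lemmas}
We build the coboundaries from admissible maps, in a different way under each hypothesis.

\begin{lemma}\label{lem:first}
Assume \textup{(D)}, and let $\brho$ be any family. For each $n\ge1$ there is a letter-coboundary $c_n$ on $X_n$ such that
\[
\|c_n(u^-)-\alpha h_n(u^-)\|=\Delta_{n-1}(\tilde u)\qquad\text{for all non-empty }u\in\cL_n,
\]
where $\tilde u$ is the prefix of $\tau_{n-1}(u)$ defined in \eqref{eq:tilde}. If $\btau$ is left-proper, one can take $c_n=0$.
\end{lemma}

\begin{proof}
The map $\rho'(b)=\rho_{n-1}(\First(\tau_{n-1}(b)))$ on $\cA_n$ is admissible by (D), and it is constant if $\btau$ is left-proper. Take $c_n=c_{\rho'}$. The identity follows from \eqref{eq:crho} and $h_{n-1}(\tilde u^-)=h_n(u^-)$.
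\end{proof}

\begin{lemma}\label{lem:finite}
If $\btau$ has finite alphabet rank and $\alpha$ is an eigenvalue, then there are $N$ and a letter-coboundary $c$ on $X_N$ with $E_m(c\circ\tau_{N,m})\to0$.
\end{lemma}

\begin{proof}
Let $g$ be an eigenfunction. By \eqref{eq:nest} with $p$ empty,
\begin{equation}\label{eq:bases}
B_{n+1}(a)\subseteq B_n(\First(\tau_n(a))).
\end{equation}
So the non-empty compact sets $K_n=\bigcup_{a\in\cA_n}g(B_n(a))$ decrease. Their intersection $K$ is covered by $|\cA_n|$ sets of diameter at most $\omega_n$, for every $n$. Since $\omega_n\to0$, it has at most $\liminf_n|\cA_n|$ points. By compactness,
\[
\eta_n=\omega_n+\max_{z\in K_n}\dist(z,K)\longrightarrow0.
\]
Choose $\rho_n(a)\in[0,1)$ representing a point of $K$ that is within $\eta_n$ of every point of $g(B_n(a))$. The first inequality in \eqref{eq:approx} gives $\varepsilon_n(\brho)\le2\eta_n$.

Take $N$ such that distinct points of $K$ are more than $4\eta_n$ apart for all $n\ge N$, and let $n\ge N$. If $ab,ab'\in\cL_n$, then
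\[
\|\rho_n(b)-\rho_n(b')\|\le\Delta_n(ab)+\Delta_n(ab')\le4\eta_n,
\]
so $\rho_n(b)=\rho_n(b')$. Thus $\rho_n$ is admissible. Put $c_n=c_{\rho_n}$. Every word of $\cL_n$ is of the form $u^-$ with $u\in\cL_n$, so \eqref{eq:crho} gives $E_n(c_n)\le2\eta_n$.

By \eqref{eq:bases}, the points $\rho_{n+1}(a)$ and $\rho_n(\First(\tau_n(a)))$ of $K$ are within $\eta_{n+1}+\eta_n$ of each other, so they too are equal. For $u=ab\in\cL_{n+1}$, applying \eqref{eq:crho} to $\tilde u$ now gives
\[
c_n(\tau_n(a))=\rho_{n+1}(b)-\rho_{n+1}(a)=c_{n+1}(a).
\]
Hence $c_m=c_N\circ\tau_{N,m}$ for $m\ge N$, and $c=c_N$ has the required property.
\end{proof}

\subsection{Proofs of the statements}

\begin{proof}[Proof of Theorem~\ref{thm:cob}]
By \eqref{eq:cob}, every letter-coboundary $c_n$ on $X_n$ satisfies $\delta_n\le E_n(c_n)$. So the condition is sufficient, by Theorem~\ref{thm:main}.

Conversely, let $\alpha$ be an eigenvalue. Under (D), take $\brho$ from Theorem~\ref{thm:main}. Lemma~\ref{lem:first} gives letter-coboundaries with $E_n(c_n)\le\varepsilon_{n-1}(\brho)\to0$. In finite alphabet rank, take $c_m=c\circ\tau_{N,m}$ from Lemma~\ref{lem:finite}. In both cases use the zero coboundary at the remaining initial levels.
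\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Lemma~\ref{lem:finite} is $(1)\Rightarrow(2)$, and Theorem~\ref{thm:cob} gives $(2)\Rightarrow(1)$. For $(3)\Rightarrow(2)$, note that $\gamma\equiv c-\alpha h_n$ modulo $1$ and that $\|t\|\le|t|$.

Assume (2). After replacing $(n,c)$ by $(m,c\circ\tau_{n,m})$ for a large $m$, we may suppose that $E_n(c)<1/3$. Then $\|\gamma(v)\|<1/3$ on $\cL_n$, and $|\gamma(a)|<1/3$ on letters. We claim that $|\gamma(v)|<1/3$ on $\cL_n$. Indeed, if this holds for $v$ and $va\in\cL_n$, then $|\gamma(va)|<2/3$. Together with $\|\gamma(va)\|<1/3$, this forces $|\gamma(va)|<1/3$. Thus $|\gamma(v)|=\|c(v)-\alpha h_n(v)\|$ on $\cL_n$, and the supremum in (3) equals $E_m(c\circ\tau_{n,m})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cobseries}]
Assume \eqref{eq:cobseries}. If $u$ is a loop and $pu$ is a prefix of $\tau_{n,n+2}(a)$, then $c_n(u^-)=0$, so
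\[
\alpha h_n(u^-)=(\alpha h_n-c_n)(pu^-)-(\alpha h_n-c_n)(p).
\]
Hence $\delta_{n,n+2}$ is at most twice the $n$-th term of \eqref{eq:cobseries}. By Lemma~\ref{lem:local} and Theorem~\ref{thm:main}, $\alpha$ is an eigenvalue.

Conversely, let $\alpha$ be an eigenvalue. Take $\brho$ and $n_0$ from Lemma~\ref{lem:arcs}, then $c_n$ from Lemma~\ref{lem:first}, and put $c_0=0$. Let $n>n_0$, let $v$ be a prefix of $\tau_{n,n+2}(a)$, and fix $a'\in\cA_{n+4}$. By positivity, $\tau_{n+3}(a')$ has length at least $2$, and $a$ occurs in the image under $\tau_{n+2}$ of its first letter. So $a$ has an occurrence in $\tau_{n+2,n+4}(a')$ that is followed by a letter. It follows that $v=u^-$ for some factor $u$ of $\tau_{n,n+4}(a')$. Then $\tilde u$ is a factor of $\tau_{n-1,n+4}(a')$, and
\[
\|c_n(v)-\alpha h_n(v)\|=\Delta_{n-1}(\tilde u)\le\omega_{n-1}-\omega_{n+5}.
\]
The sum of these bounds telescopes, which proves \eqref{eq:cobseries}.
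\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
A left-proper sequence satisfies (D). The coboundaries that Lemma~\ref{lem:first} supplies in the proofs of Theorems~\ref{thm:cob} and~\ref{thm:cobseries} can then all be taken to be zero.
\end{proof}

\section{An example}\label{sec:example}

A remark following \cite[Theorem 4.2]{BCE} states that \eqref{eq:series} remains sufficient when $\btau$ is only primitive. This extension does not hold, so positivity cannot be weakened to primitivity in Lemma~\ref{lem:local} either.

Let $\varphi\colon a\mapsto ab,\ b\mapsto a$ be the Fibonacci substitution. Let $\tau_n=\varphi$ for even $n$, and let $\tau_n$ be the identity for odd $n$. This sequence is primitive. It has the same towers as the constant sequence $\varphi$, so it is recognizable by Moss\'e's theorem on primitive aperiodic substitutions \cite{Mos,BSTY}. For every $n$ we have $\tau_{n,n+2}=\varphi$, so the only words tested in \eqref{eq:series} are $a$ and $ab$. Given any $\alpha\in\R$, the choice
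\[
\rho_n(a)=0,\qquad\rho_n(b)=\alpha h_n(a)
\]
makes every term of \eqref{eq:series} vanish. However, the eigenvalues of the Fibonacci subshift form the countable group $\Z+\frac{\sqrt5-1}{2}\Z$.

\end{document}
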